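# Radiative symmetry breaking and the Higgs mass bound in the Exceptional Supersymmetric Standard Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The exceptional supersymmetric standard model (ESSM) is known to allow a lightest CP-even Higgs boson of up to 150–155 GeV in the leading two-loop approximation, or about 130 GeV at tree level. We show that this maximum requires a positive soft mass squared for $H_u$, of order $M_{Z'}^2$. If electroweak symmetry is instead broken radiatively, with $m_{H_u}^2\le0$, we obtain a smaller and optimal tree-level bound in closed form. It does not exceed 116 GeV for perturbative couplings, or 134 GeV for any value of the singlet coupling $\lambda$. We then allow either sign of $m_{H_u}^2$ and consider a class of GUT-scale boundary conditions that contains the universal ones. Provided the Yukawa couplings drive the soft masses downwards, the one-loop renormalization group equations imply a tree-level mass below 106.4 GeV. Neither result restricts the pseudoscalar mass. In the approximation and at the benchmark that gave 150–155 GeV, the new limits correspond to 142 GeV and 135 GeV.

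## 1 Introduction

In the minimal supersymmetric standard model (MSSM) the quartic Higgs couplings are gauge couplings, and the lightest Higgs boson lies below $M_Z$ at tree level. The observed mass of 125 GeV then calls for large loop corrections. The next-to-minimal model (NMSSM) adds a quartic term through the interaction $\lambda SH_dH_u$, whose size is limited by perturbativity.

The ESSM of King, Moretti and Nevzorov [1,2] improves on this in two ways. Its exotic matter allows a larger $\lambda$, and its extra $U(1)_N$ gauge symmetry supplies a new $D$-term. The resulting two-loop bound, 150–155 GeV at $\tan\beta=1.5$–$2$, has remained the reference value for the model [3]. It is derived from one diagonal element of the Higgs mass matrix, so it is reached only if the Higgs doublet does not mix with the singlet.

In this letter we ask whether that mixing can vanish when the soft masses come from renormalization group (RG) evolution. The question is natural because Ref. [1] itself appeals to the radiative mechanism [4] to generate the Higgs vacuum expectation values (VEVs). We find that most of the enhancement due to $\lambda$ is then lost.

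The Higgs mass matrix of $U(1)'$ models, and the negative contribution of singlet mixing, were given in [5]. The condition for vanishing mixing is familiar from the NMSSM [6]. Radiative breaking in models with an extra $U(1)$ was used in [7] to restrict $\lambda$ by a numerical RG study. The ESSM with universal soft terms was scanned numerically in [8], its quasi-fixed points were examined in [9], and resummed Higgs masses for given parameters were computed in [10]. We are not aware of an earlier analytic bound that uses the sign of $m_{H_u}^2$ or its GUT-scale boundary condition. Our RG argument builds on the closed-form solution for the top Yukawa coupling [11] and is related to the focus point mechanism [12].

Section 2 describes the Higgs sector. In sect. 3 we derive the bound for $m_{H_u}^2\le0$, and in sect. 4 the bound that follows from GUT-scale conditions. Loop corrections and implications are discussed in sect. 5, and sect. 6 concludes.

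## 2 The ESSM

We use the superpotential

$$W=\lambda S(H_dH_u)+\lambda_\alpha S(H_{1\alpha}H_{2\alpha})+\kappa_iS(D_i\overline D_i)+h_t(H_uQ)t^c ,\tag{1}$$

with $\alpha=1,2$ and $i=1,2,3$. Only $H_d$, $H_u$ and $S$ acquire VEVs. Their $U(1)_N$ charges are $(-3,-2,5)/\sqrt{40}$. We neglect the small gauge kinetic mixing and the remaining Yukawa couplings, and return to $h_b$ and $h_\tau$ at the end of sect. 4.

Let $p_1=|H_d^0|^2$, $p_2=|H_u^0|^2$ and $p_3=|S|^2$, with soft masses $m_1^2$, $m_2^2\equiv m_{H_u}^2$ and $m_3^2\equiv m_S^2$. After aligning the phases, the neutral tree-level potential is [2,5]

$$V=\sum_i m_i^2p_i+\frac12\sum_{ij}\Lambda_{ij}p_ip_j-2|\lambda A_\lambda|\sqrt{p_1p_2p_3}\,,$$

$$\frac12\sum_{ij}\Lambda_{ij}p_ip_j=\lambda^2(p_1p_2+p_1p_3+p_2p_3)+\frac{\bar g^2}{8}(p_1-p_2)^2+\frac{G^2}{2}\Big(p_3-\tfrac35p_1-\tfrac25p_2\Big)^2 ,\tag{2}$$

where $\bar g^2=g_2^2+g'^2$ and $G^2=\frac58g_1'^2$. Unification gives $g_1'\simeq0.47$, for which $Gv=M_Z$ to better than one percent. We adopt this equality, so $G^2=0.1374$.

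Write $\langle p_i\rangle=v_i^2/2$, with $v_3=s$, $v_1^2+v_2^2=v^2=(246\ {\rm GeV})^2$ and $\tan\beta=v_2/v_1\ge1$. With $\Omega=|\lambda A_\lambda|v_1v_2s/\sqrt2$, the minimization conditions and the CP-even mass matrix are

$$m_i^2=\frac{\Omega}{v_i^2}-\frac12\sum_j\Lambda_{ij}v_j^2,\qquad \mathcal M^2_{ij}=\Lambda_{ij}v_iv_j+\Omega\,\frac{2\delta_{ij}-1}{v_iv_j}\,.\tag{3}$$

The pseudoscalar mass is $m_A^2=\Omega\sum_iv_i^{-2}$. It is convenient to define

$$b=\cos^2\beta,\qquad L=\frac{\lambda^2}{G^2},\qquad q=\frac{2+b}{5},\qquad \omega=\frac{2\Omega}{G^2v^2s^2},\qquad a=\frac{\omega}{b(1-b)},\qquad \eta=\frac{v^2}{s^2}\,.$$

LHC limits on $E_6$ gauge bosons lie in the multi-TeV range, reaching 4.5 TeV for the $Z'_\psi$ [13]. Hence $\eta\simeq M_Z^2/M_{Z'}^2\lesssim10^{-3}$, and our results are stated at leading order in $\eta$. At this order $M_{Z'}=Gs$ and $a=2m_A^2/M_{Z'}^2$. For $\hat m_i^2=2m_i^2/M_{Z'}^2$, Eq. (3) gives

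$$\hat m_1^2=a(1-b)-L+\tfrac35,\qquad \hat m_2^2=ab-L+\tfrac25,\qquad \hat m_S^2=-1\,.\tag{4}$$

The lowest eigenvalue $m_h^2$ is bounded by the Rayleigh quotient of any vector. The vector $(v_1,v_2,-e\,v^2/s)$, with arbitrary real $e$, gives the exact inequality

$$(1+e^2\eta)\,\frac{m_h^2}{M_Z^2}\le F_0-2ec+e^2\Big(1+\frac{\omega\eta}{2}\Big),\tag{5}$$

where

$$F_0=(1-2b)^2+2Lb(1-b)+q^2,\qquad c=L-q-\omega\,.\tag{6}$$

The choice $e=0$ is the tree-level bound of [1,2], namely $m_h^2\le M_Z^2F_0$. The choice $e=c$ gives

$$m_h^2\le M_Z^2\,(F_0-c^2)\,.\tag{7}$$

We shall use (7) only for $c>0$. Then $\omega<L$, and the omitted terms are uniformly $O(\eta)$ for bounded $L$.

For fixed $\omega>0$ and $\eta\to0$, Eq. (7) becomes an equality. The two heavy states have masses $m_A$ and $M_{Z'}$. Their mixing entries with the light direction are $O(v^2)$ and $G^2vs\,c$ respectively, and only the second survives in the light eigenvalue.

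## 3 Upper bound on the lightest CP-even Higgs mass for radiative breaking

Eliminating $\omega$ in favour of $m_2^2$ by means of (4), we find

$$c=\Big(L-\frac35\Big)\cos^2\beta-\frac{2m_2^2}{M_{Z'}^2}\,\sin^2\beta\,.\tag{8}$$

The bound of [1,2] is therefore attained precisely when

$$m_2^2=\tfrac12M_{Z'}^2\big(L-\tfrac35\big)\cot^2\beta\,.\tag{9}$$

For example, $\lambda=0.75$ and $\tan\beta=1.75$ require $m_2^2=+0.57\,M_{Z'}^2$. Since (9) can be satisfied when the soft masses are free, any improvement of the bound must use information about them.

Suppose that $m_2^2\le0$, as in radiative breaking. For $L\ge3/5$, Eq. (8) gives $c\ge b(L-3/5)\ge0$, and so

$$\boxed{\;m_h^2\le M_Z^2\cos^22\beta+\frac{\lambda^2v^2}{2}\sin^22\beta+G^2v^2q^2-\frac{v^2}{G^2}\Big(\lambda^2-\frac35G^2\Big)^2\cos^4\beta\;}\tag{10}$$

The first three terms are the old bound, and the last is new. Eq. (10) is optimal: whenever its right-hand side is positive, it is attained at a local minimum with $m_2^2=0$, for which $\omega=(1-b)(L-2/5)>0$. The reduction can be large. At $\lambda=0.75$ and $\tan\beta=1.5$ the limit falls from 132 GeV to 89 GeV.

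Maximizing (10) over $\lambda$ gives $L=3/5+\tan^2\beta$ and

$$m_h^2\le M_Z^2\,\big(2.16-4.64\,b+3.84\,b^2\big).\tag{11}$$

This also covers $L<3/5$, because $F_0$ increases with $L$. Eq. (11) needs no assumption about physics at high scales. It gives 82, 95 and 107 GeV at $\tan\beta=1$, $1.5$ and $2$, and never exceeds 134 GeV.

We can instead maximize over $\tan\beta$. In units of $M_Z^2$ the right-hand side of (10) is

$$1.16+2(L-1.92)\,b-(L^2+0.8L-3.68)\,b^2 .$$

For $L\ge1.92$ its maximum is

$$H(L)=1.16+\frac{(L-1.92)^2}{L^2+0.8L-3.68}\,.\tag{12}$$

The function $H$ is increasing, since $H'$ has the sign of $(L-1.92)(4.64L-5.824)$. For $L\le1.92$ one has $F_0\le1.21<H(2.4)$. Thus $L\le\bar L$, with $\bar L\ge2.4$, implies $m_h^2\le M_Z^2H(\bar L)$.

We show in Eq. (21) below that the absence of a one-loop Landau pole requires $L<6.1$, or $\lambda<0.92$. Therefore

$$m_h<116\ {\rm GeV}\qquad\text{at tree level if } m_2^2\le0\,.\tag{13}$$

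## 4 Upper bound from GUT-scale soft masses

The $U(1)_N$ $D$-term contributes negatively to the Higgs masses, so electroweak breaking can also occur with $m_2^2>0$. We now allow either sign and constrain $m_2^2$ through the RG flow.

Let $\tau=\ln(Q/M_S)/8\pi^2$ run from $0$ at the supersymmetry scale $M_S$ to $T$ at the GUT scale $M_X$. We use the one-loop equations with

$$T=\tfrac38,\qquad g_n^{-2}(\tau)=1+B_n(T-\tau),\qquad h_t^2(M_S)\sin^2\beta\ge\tfrac58 .\tag{14}$$

Here $(B_1,B_2,B_3,B_N)=(\frac{48}5,4,0,\frac{47}5)$ and $g_N\equiv g_1'$. These values describe $M_S\simeq3$ TeV and $M_X\simeq2\times10^{16}$ GeV. They give $\alpha_s=0.080$, $g_2=0.63$ and $g_1\simeq g_1'\simeq0.47$ at $M_S$, with a running top mass of at least 137.5 GeV there. All couplings are required to stay finite up to $M_X$.

For each coupling $k$ in (1), let $\Sigma_k$ be the sum of the soft masses squared of its three fields, and let $P_k=\Sigma_k+|A_k|^2$. We make two assumptions.

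**(A)** At $M_X$ one has $m_2^2\le m_1^2$ and $2m_2^2\le m_Q^2+m_U^2$. No gaugino is heavier than the gluino there, and ${\rm Tr}(Ym^2)={\rm Tr}(Q^Nm^2)=0$.

**(B)** $P_k\ge0$ between $M_S$ and $M_X$ for every $k$.

Assumption (A) holds for universal scalar and gaugino masses, but is much weaker. Assumption (B) says that each Yukawa coupling lowers the scalar masses as the scale decreases. It is weaker than imposing the traditional conditions $|A_k|^2\le3\Sigma_k$ along the flow. The trilinear terms, their phases and the exotic couplings are otherwise arbitrary.

Under these conditions we shall prove that, at tree level,

$$\boxed{\;m_h^2\le\frac{34}{25}\,M_Z^2,\qquad\text{so that}\qquad m_h<106.4\ {\rm GeV}\;}\tag{15}$$

for all $\lambda$, $\tan\beta$ and $m_A$. The starting point is the identity

$$F_0-\frac{34}{25}=2b(1-b)(L-L_*),\qquad L_*=2.02+\frac1{10\,b}\ge2.22\,.\tag{16}$$

There is nothing to prove if $L\le L_*$, so we take $L>L_*$. In particular $\lambda^2>0.3$. By (7) it suffices to show that $c>0$ and

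$$c^2\ge2b(1-b)(L-L_*)\,.\tag{17}$$

### Yukawa couplings

With $x=\lambda^2$ and $y=h_t^2$, the RG equations are [2,8,9]

$$x'=x\,(4x+3y+K-r_\lambda),\qquad y'=y\,(6y+x-r_t),$$

where $K=3\sum\kappa_i^2+2\sum\lambda_\alpha^2\ge0$ and

$$r_\lambda=3g_2^2+\tfrac35g_1^2+\tfrac{19}{10}g_N^2,\qquad r_t=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2+\tfrac3{10}g_N^2 .$$

Set $\ell=1-1.8\,\tau$. Then

$$r_\lambda\le\frac{1.8}{\ell},\qquad r_t\le\frac{16}3+\frac{1.46}{\ell}\,.$$

To verify this, note that $1/r_\lambda$ and $1/(r_t-16/3)$ are concave, being reciprocals of sums of reciprocals of positive affine functions. It is therefore enough to check the endpoints. There $r_\lambda=1.751$ and $5.5$, while $r_t-16/3=1.455$ and $4.167$.

Let $N_x=\int_0^\tau x$ and $N_y=\int_0^\tau y$. Integrating the equation for $x$ gives

$$x\ge x(0)\,\ell\,e^{4N_x+3N_y}\ge0.3\,\ell\,.$$

Since $0.3\,\ell+0.34/\ell\ge2\sqrt{0.102}>0.638$, it follows that $x-r_t\ge-4.7-1.8/\ell$. Hence

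$$y\ge y_0\,w\,e^{6N_y},\qquad w=\ell\,e^{-4.7\tau},\qquad y_0=\frac5{8(1-b)}\,.$$

Equivalently $(e^{-6N_y})'\le-6y_0w$. Define

$$R(\tau)=6y_0\int_0^\tau w,\qquad E=\frac1{1-R}\,.$$

Finiteness of $y$ requires $R(T)<1$, and we obtain

$$e^{6N_y}\ge E,\qquad y\ge y_-\equiv y_0wE,\qquad E'=6y_-E\,.\tag{18}$$

The integrals needed are elementary. With $\rho=18/47$ one has $\int_0^\tau w=[1-\rho-(\ell-\rho)e^{-4.7\tau}]/4.7$, and

$$\int_0^Tw=0.13340,\qquad\int_0^T\ell=0.24844,\qquad\int_0^T\!d\tau\,\ell\int_0^\tau w=0.02078\,.$$

Writing $\bar R$ for the mean of $R$ with weight $\ell$, we find

$$R(T)>\frac1{2(1-b)},\qquad E(T)-1>\frac1{1-2b},\qquad\bar R>\frac5{16(1-b)}\,.\tag{19}$$

In particular $b<1/2$.

Both $E^{1/2}$ and $E-1$ are increasing convex functions of $R$. Jensen's inequality, together with Chebyshev's integral inequality for the second quantity below, gives

$$f\equiv\int_0^T\ell E^{1/2}>0.2996,\qquad \frac1f\int_0^T\ell E^{1/2}(E-1)\ge\frac{\bar R}{1-\bar R}\ge p\equiv\frac5{11-16b}\,.\tag{20}$$

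Next, $(e^{-4N_x})'\le-4x(0)\,\ell E^{1/2}$, so finiteness of $x$ requires $4x(0)f<1$. Since $x(0)f>0.041L$, this gives

$$L<6.1\,.\tag{21}$$

Eq. (21) uses neither (A) nor (B).

Now choose any number $\alpha$ with

$$0\le\alpha\le\min\Big\{\frac12,\ \frac{0.041L}{1-0.164L}\Big\}.\tag{22}$$

Define $x_*\le x(0)$ by $x_*f=\alpha/(1+4\alpha)$, and set $D(\tau)=\big[1-4x_*\int_0^\tau\ell E^{1/2}\big]^{-1}$. The same integration gives $e^{4N_x}\ge D$. Therefore

$$x\ge x_-\equiv x_*\ell E^{1/2}D,\qquad D'=4x_-D,\qquad D(T)\,x_*f=\alpha\,.\tag{23}$$

### Soft masses

From here on, soft masses without an argument are taken at $M_S$. The two traces in (A) obey homogeneous one-loop equations and vanish at all scales. Define

$$I_t(\tau)=3\int_0^\tau yP_t,\qquad I_\lambda(\tau)=\int_0^\tau xP_\lambda,\qquad\Delta_i(\tau)=4\int_0^\tau\sum_nC_n(i)\,g_n^2|M_n|^2,$$

where $C_n(i)$ is the quadratic Casimir of the field $i$. By (B), $I_t$ and $I_\lambda$ are non-negative. The one-loop equations [8] integrate to

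$$\begin{aligned}
m_1^2(\tau)&=m_1^2+I_\lambda-\Delta_1, &\qquad \Sigma_t(\tau)&=\Sigma_t+2I_t+I_\lambda-\Delta_t,\\
m_2^2(\tau)&=m_2^2+I_t+I_\lambda-\Delta_2, & \Sigma_\lambda(\tau)&\ge\Sigma_\lambda+I_t+4I_\lambda-\Delta_\lambda .
\end{aligned}\tag{24}$$

Here $\Delta_t$ and $\Delta_\lambda$ are sums over the three fields of the coupling. The last relation is an inequality because we have dropped the exotic contribution, which is non-negative by (B).

Let $\bar\Delta_i=\Delta_i(T)$. Since $M_n/g_n^2$ is constant, the gluino contributes $2|M_3|^2$ to $\bar\Delta_i$ for each colour triplet. Every other gaugino contributes $(2C_n/B_n)\big(1-g_n^4(0)\big)|M_n(M_X)|^2$. Assumption (A) then gives

$$\bar\Delta_2\le\bar\Delta_1,\qquad\bar\Delta_2\le0.37|M_3|^2,\qquad\bar\Delta_\lambda\le0.89|M_3|^2,\qquad\bar\Delta_t\ge\bar\Delta_2+4|M_3|^2 .\tag{25}$$

We first bound $I_t$. By (B), (18) and (24),

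$$I_t'\ge3y_-P_t\ge3y_-(\Sigma_t-\Delta_t+2I_t),\qquad\text{so}\qquad (I_t/E)'\ge\tfrac12R'\,(\Sigma_t-\Delta_t).$$

The weight $R'$ decreases, while $\Delta_t$ is increasing and convex with $\Delta_t(0)=0$. The weighted mean of $\Delta_t$ over $[0,\tau]$ is therefore at most $\bar\Delta_t/2$. Using also $I_t\ge0$, we get

$$I_t(\tau)\ge\tfrac12\big(E(\tau)-1\big)\,\sigma,\qquad\sigma\equiv\max\big\{0,\ \Sigma_t-\tfrac12\bar\Delta_t\big\}.\tag{26}$$

In the same way, $I_\lambda'\ge x_-(\Sigma_\lambda-\bar\Delta_\lambda+I_t+4I_\lambda)$. Integrating with the factor $1/D$, and using (20), (23) and (26), gives

$$I_\lambda(T)\ge\alpha\big(\Sigma_\lambda-\bar\Delta_\lambda+\tfrac12p\,\sigma\big).\tag{27}$$

The two scalar mass conditions in (A) are $m_2^2(T)\le m_1^2(T)$ and $3m_2^2(T)\le\Sigma_t(T)$. By (24) and (25) they imply

$$I_t(T)\le m_1^2-m_2^2,\qquad\sigma\ge3m_2^2+I_t(T)+2I_\lambda(T)+\tfrac12\bar\Delta_t-3\bar\Delta_2\,.\tag{28}$$

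Inserting (27) in the second of these,

$$(1-\alpha p)\,\sigma-I_t(T)\ge3m_2^2+2\alpha\Sigma_\lambda+\Big[\tfrac12\bar\Delta_t-3\bar\Delta_2-2\alpha\bar\Delta_\lambda\Big].$$

By (25) and $\alpha\le1/2$, the bracket is at least $(2-0.925-0.89)|M_3|^2\ge0$. On the left, $1-\alpha p>0$, and (19) and (26) give $\sigma\le2(1-2b)\,I_t(T)$. The first relation in (28) then yields

$$3m_2^2+2\alpha\,(m_1^2+m_2^2+m_S^2)\le\theta\,(m_1^2-m_2^2),$$

$$\theta=\max\big\{0,\ 2(1-2b)(1-\alpha p)-1\big\}.\tag{29}$$

This inequality involves only the three Higgs soft masses at $M_S$. The stop masses, gaugino masses, trilinear terms and exotic couplings have all dropped out.

### The Higgs mass

It remains to deduce (17). We use $(u+u')^2\ge4uu'$ in each of two ranges of $b$.

*The range $1/4\le b<1/2$.* Take $\alpha=0$. Then $\theta=0$, and (29) gives $m_2^2\le0$. By (8),

$$c\ge b\big(L-\tfrac35\big)=(0.1+1.42b)+b\,(L-L_*).$$

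Hence $c^2\ge4b(0.1+1.42b)(L-L_*)$. This implies (17), because $0.2+2.84b\ge1-b$ in this range.

*The range $0<b<1/4$.* Take $\alpha=\min\{1/2,\ 0.16L-0.24\}$. This satisfies (22), since

$$0.041L-(0.16L-0.24)(1-0.164L)=0.02624L^2-0.15836L+0.24$$

has no real zero. From $L>L_*$ we have $\alpha\ge\min\{1/2,\ 0.0832+0.016/b\}$. The arithmetic–geometric mean inequality and $b<1/4$ then give

$$\alpha\ge0.348-1.1\,b,\qquad\alpha>0.14\,.\tag{30}$$

Substituting (4) in (29), and using $\theta\le1$ and $\alpha\le1/2$,

$$a\,\big[3b+2\alpha-\theta(1-2b)\big]\le(3+4\alpha)L-\tfrac65+\tfrac15\theta\le(3+4\alpha)\big(L-\tfrac15\big).\tag{31}$$

We claim that the square bracket is at least $\frac{10}9\,b\,(3+4\alpha)$. This is the statement

$$\Big(2-\frac{40b}9\Big)\alpha-\frac b3\ge\theta\,(1-2b).\tag{32}$$

If $\theta=0$ it holds because the left side exceeds $\frac89(0.14)-\frac1{12}>0$. If $\theta>0$ it is equivalent to

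$$\alpha\Big[2-\frac{40b}9+\frac{10(1-2b)^2}{11-16b}\Big]\ge1-\frac{17b}3+8b^2 .\tag{33}$$

The bracket in (33) exceeds $2.9-6.75b$, since

$$10(1-2b)^2-(0.9-2.3b)(11-16b)=0.1-0.3b+3.2b^2>0 .$$

By (30), the left side of (33) minus the right side is then at least $0.0092+0.127b-0.575b^2$. This concave function is positive at $b=0$ and at $b=1/4$, which proves the claim.

Eq. (31) now gives $ab\le0.9\,(L-1/5)$. From (6) and $\omega=ab(1-b)$,

$$\begin{aligned}c&\ge(0.1+0.9b)L-0.22-0.38b\\&=\Big(0.072+\frac{0.01}b+1.438b\Big)+(0.1+0.9b)(L-L_*).\end{aligned}$$

The first term is at least $0.072+2\sqrt{0.01438}>0.31$. Hence $c^2\ge1.24\,(0.1+0.9b)(L-L_*)$. This implies (17), because $2b^2-0.884b+0.124$ has no real zero. The proof of (15) is complete.

### Scope of the assumptions

The couplings $h_b$ and $h_\tau$ can matter only at large $\tan\beta$, where the soft-mass argument is not needed. For $\tan\beta\ge6.4$ we have $L_*>6.1$, so (15) follows from (16) and (21) alone. Additional Yukawa couplings only strengthen (21).

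Assumptions (A) and (B) are also not needed if $\Sigma_\lambda\le0$, that is if $m_A^2\le2\mu^2$ with $\mu=\lambda s/\sqrt2$. In that case $a\le2L$ and $\omega\le L/2$. Then $c\ge0.61+(L-L_*)/2$, which gives (17) directly.

Finally, (B) can be checked from low-energy data. As long as all $P_k\ge0$, the RG equations give $\Sigma_k(\tau)\ge\Sigma_k-\bar\Delta_k$. By continuity, (B) therefore holds if $\Sigma_k>4.8|M_3|^2$ for $h_t$ and $\kappa_i$, and $\Sigma_k>0.9|M_3|^2$ for $\lambda$ and $\lambda_\alpha$. This covers spectra in which these mass sums are large compared with the gluino mass squared. We have not derived (B) from universality alone, and it can fail for very large trilinear terms.

## 5 Loop corrections and implications

To compare with [1] we use the same leading two-loop expression,

$$m_h^2\lesssim m_{\rm tree}^2\Big(1-\frac{3h_t^2}{8\pi^2}\,l\Big)+\frac{3h_t^4v^2\sin^4\beta}{8\pi^2}\Big\{\frac{U_t}2+l+\frac{\frac32h_t^2-8g_3^2}{16\pi^2}\,(U_t+l)\,l\Big\}.\tag{34}$$

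Here $l=\ln(m_{\tilde t}^2/m_t^2)$, and $U_t=6$ for maximal stop mixing. The benchmark of [1] is $m_t=165$ GeV and $m_{\tilde t}=700$ GeV, which we retain only for comparison. With $\alpha_s(m_t)=0.108$, Eq. (34) becomes

$$m_h^2\lesssim m_{\rm tree}^2\Big(1-\frac{0.0988}{\sin^2\beta}\Big)+\Big(7680+\frac{409}{\sin^2\beta}\Big)\,{\rm GeV}^2 .\tag{35}$$

A tree-level mass of 130 GeV at $\tan\beta=1.75$ gives 151 GeV, in agreement with [1]. For $m_{\rm tree}>65$ GeV the right-hand side is largest at $\sin\beta=1$. Using that value with our bounds gives Table 1.

| Model and assumption | Tree level (GeV) | Eq. (34) (GeV) |
|---|---|---|
| ESSM, free soft masses [1,2] | about 130 | 150–155 |
| ESSM, $m_{H_u}^2\le0$ | 116 | 142 |
| ESSM, assumptions (A) and (B) | 106 | 135 |
| MSSM | 91 | 125 |

*Table 1: Upper limits on the lightest CP-even Higgs mass, maximized over $\lambda$ and $\tan\beta$.*

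The last column is an estimate and is not part of what we have proved. Eq. (34) contains only the leading top and stop effects. It omits loop corrections to the minimization conditions and to the singlet entries of the mass matrix. In particular, exotic loops that raise the singlet mass would weaken the mixing term. The constants in sect. 4 refer to one-loop running with the inputs (14), and we do not claim that (15) is optimal.

The tree-level results bear directly on the measured Higgs mass. With free soft terms the ESSM can reach 125 GeV without any loop correction. With $m_{H_u}^2\le0$, Eq. (12) shows that this would require $\lambda\gtrsim1.4$, far beyond (21). Loops must then supply at least $(46\ {\rm GeV})^2$ to $m_h^2$. Under (A) and (B) they must supply at least $(65\ {\rm GeV})^2$, compared with $(85\ {\rm GeV})^2$ in the MSSM.

The effect is strongest at low $\tan\beta$. The quasi-fixed point solutions of [9] have $\tan\beta\sim1$ and an unmixed tree-level mass up to about 10 GeV above the MSSM limit. For $\tan\beta\le1.5$, Eq. (11) allows less than 96 GeV for any $\lambda$. Such solutions can therefore reach that value only with a positive $m_{H_u}^2$.

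## 6 Conclusions

We have shown that the upper bound on the lightest Higgs mass in the ESSM is saturated only on the surface (9). For the large values of $\lambda$ that produce its maximum, this means a positive $m_{H_u}^2$ of order $M_{Z'}^2$.

If $m_{H_u}^2\le0$, singlet–doublet mixing is unavoidable at large $\lambda$, and the tree-level bound is replaced by the optimal inequality (10). Its maximum for perturbative couplings is below 116 GeV.

If $H_u$ is no heavier at the GUT scale than $H_d$ or the average stop, the one-loop RG flow, under assumptions (A) and (B), imposes the low-energy inequality (29). The tree-level mass is then below 106.4 GeV for every $\lambda$, $\tan\beta$ and $m_A$.

In the approximation of [1], these results lower the limit of 150–155 GeV to about 142 GeV and 135 GeV. An ESSM in which the 125 GeV mass arises at tree level would need a pattern of supersymmetry breaking outside both classes considered here.

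## References

[1] S.F. King, S. Moretti, R. Nevzorov, Phys. Lett. B **634** (2006) 278 [hep-ph/0511256].

[2] S.F. King, S. Moretti, R. Nevzorov, Phys. Rev. D **73** (2006) 035009 [hep-ph/0510419].

[3] S.F. King, S. Moretti, R. Nevzorov, arXiv:2002.02788.

[4] L.E. Ibáñez, G.G. Ross, Phys. Lett. B **110** (1982) 215.

[5] M. Cvetič, D.A. Demir, J.R. Espinosa, L. Everett, P. Langacker, Phys. Rev. D **56** (1997) 2861 [hep-ph/9703317].

[6] D.J. Miller, R. Nevzorov, P.M. Zerwas, hep-ph/0304049; M. Carena, H.E. Haber, I. Low, N.R. Shah, C.E.M. Wagner, arXiv:1510.09137.

[7] Y. Daikoku, D. Suematsu, Phys. Rev. D **62** (2000) 095006 [hep-ph/0003205].

[8] P. Athron, S.F. King, D.J. Miller, S. Moretti, R. Nevzorov, arXiv:0904.2169; arXiv:1206.5028.

[9] R. Nevzorov, arXiv:1309.4738.

[10] P. Athron, J.-h. Park, T. Steudtner, D. Stöckinger, A. Voigt, arXiv:1609.00371.

[11] L.E. Ibáñez, C. López, Nucl. Phys. B **233** (1984) 511.

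[12] J.L. Feng, K.T. Matchev, T. Moroi, Phys. Rev. Lett. **84** (2000) 2322.

[13] ATLAS Collaboration, Phys. Lett. B **796** (2019) 68 [arXiv:1903.06248].
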